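# Systematic bias in LISA ringdown analysis without windows or a cap on the modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ringdown template with too few quasinormal modes biases the inferred remnant parameters. The available estimate of the number of modes that LISA requires is a lower bound, obtained with a frequency cutoff and a 13-mode reference signal. We remove both restrictions. First, we show that ringdown data in colored stationary noise are exactly equivalent to ringdown data in white noise with rescaled amplitudes. This gives the Fisher matrix and the bias in closed form, with no window. For two representative LISA binaries at $z=2$, a waveform-error criterion then requires 8 modes, against at most 4 with the cutoff. Second, we treat the infinite linear spectrum in one data channel, under explicit assumptions on the frequencies and amplitudes. At large signal-to-noise ratio $\rho$, adding modes from the loudest down requires of order $(\ln\rho)^{9/4}$ modes, and the statistical error on the mass then diverges. The smallest possible number is of order $(\ln\rho)^2$. Ranking the modes by $(\ell+n)(n+1)^2$ attains it, with errors on mass and spin at most $\rho^{-1+o(1)}$.

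## I. Introduction

The remnant of a black hole merger relaxes by emitting quasinormal modes (QNMs), damped sinusoids whose frequencies are fixed by its mass $M$ and spin $\chi$ [1]. LISA will record this ringdown at signal-to-noise ratios (SNRs) of hundreds or more. Even weak modes left out of a template can then shift the inferred parameters by more than their statistical errors.

Capuano et al. [2] asked for the smallest number of modes, $N_{\min}$, that prevents this. They ranked 13 modes by SNR and found that typical sources need at least 3–6, and the loudest about 10. To control spectral leakage, they mirrored the signal about its starting time and discarded high frequencies, so they present their count as a lower bound. Their setup also leaves open what happens beyond the thirteenth mode.

Several works have since addressed related questions. Völkel and Dhani [3] tested the linear-signal bias formula in white noise. Li [4] proved deterministic bias bounds for a two-mode Kerr–de Sitter ringdown. Pitte [5] identified 9–11 modes in one simulated LISA source, using a numerically inverted time-domain covariance. Redondo-Yuste, Yi and Berti [6] counted detectable modes among hundreds of candidates, with the remnant fixed and Gaussian amplitude priors, and found logarithmic growth with SNR. To our knowledge, neither a closed form for the bias in colored noise nor a growth law for $N_{\min}$ is available.

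In this work we derive both. Our tools are classical: spectral factorization and innovations [7], and Hardy spaces [8]. The inner product for data on a half line appears in [9], where mirroring is noted to be exact for white noise, and its discrete version underlies time-domain analyses [10]. Low-latency searches use minimum-phase whitening forward in time [11], whereas we run it backward. The rational function in our bias formula is the QNM filter of Ma et al. [12], whose relation to amplitude maximization was established for white noise [12,13].

Section II sets up the model and reduces it to white noise. Section III derives the bias formulas, and Sec. IV gives the mode counts. Appendices A and B prove the growth laws, and Appendix C bounds the effect of the cutoff. We use geometric units.

## II. The ringdown model

### A. Time-domain model and exact whitening

We measure time from the start of the ringdown. In one data channel the signal is

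$$
h(t)=\sum_k \mathrm{Re}\,[a_k\,e_{s_k}(t)],\qquad e_s(t)=e^{-st},\qquad t>0. \tag{1}
$$

Here $s_k=\gamma_k+i\omega_k$ and $\gamma_k=1/\tau_k>0$. The complex amplitude $a_k$ absorbs the distance, the angular factors and the mirror mode. Data at $t<0$ are not used.

The noise is stationary and Gaussian, with two-sided power spectral density (PSD) $S(\omega)=S_n(|\omega|/2\pi)/2$. We assume that $|\ln S|/(1+\omega^2)$ is integrable, and that $\omega^{2p}S/(1+\omega^2)^q$ is integrable for some integers $p,q\ge0$. This allows the steep low-frequency rise of the LISA noise, as well as foregrounds and lines. For $\mathrm{Re}\,s>0$, define

$$
W(s)=\exp\left[-\frac1\pi\int_0^\infty\frac{s\,\ln S(\omega)}{s^2+\omega^2}\,d\omega\right]. \tag{2}
$$

Then $G=1/W$ is the outer (minimum-phase) function with $|G(i\omega)|^2=S(\omega)$.

The observables are the integrals of the data against smooth filters $\varphi$ that have compact support in $t>0$ and finite noise variance. This is the continuous-time, long-segment form of the analysis of [10].

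**Theorem 1.** *There is a real linear map $U$ from these filters onto a dense subspace of $L^2(0,\infty)$ such that the noise covariance of two filters is $\int(U\varphi)(U\psi)\,dt$, and*

$$
\int_0^\infty\varphi\,e_s\,dt=W(s)\int_0^\infty(U\varphi)\,e_s\,dt . \tag{3}
$$

*Observing Eq. (1) in colored noise is therefore equivalent to observing it in unit white noise, with $a_k$ replaced by $\alpha_k=W(s_k)\,a_k$.*

*Proof.* The Laplace transform $\Phi$ of $\varphi$ is bounded and analytic for $\mathrm{Re}\,s>0$. The noise variance is $\int|G\Phi|^2\,d\omega/2\pi$, taken along the imaginary axis.

By Smirnov's theorem [8], the product of an outer function and a bounded analytic function lies in the Hardy space $H^2$ if its boundary values are square integrable. Hence $G\Phi$ is the Laplace transform of a function $U\varphi\in L^2(0,\infty)$. This function is real because $G(\bar s)=\overline{G(s)}$. Parseval's identity gives the covariance, and $\Phi=W\cdot G\Phi$ is Eq. (3).

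It remains to prove density. The range of $U$ is invariant under translations to the right. By the Beurling–Lax theorem [8], the Laplace transform of its closed complex span is $\Theta H^2$ for some inner function $\Theta$.

Take any smooth $\psi$ with compact support in $t>0$, and let $\Psi$ be its transform. Its $p$th derivative is an allowed filter, so $Gs^p\Psi\in\Theta H^2$. Since $Gs^p$ is outer, $\Psi\in\Theta H^2$. Such $\Psi$ are dense in $H^2$, so $\Theta$ is constant. ∎

From now on all signals are whitened, and

$$
(u|v)=\int_0^\infty u\,\bar v\,dt,\qquad (e_s|e_{s'})=\frac1{s+\bar s'}. \tag{4}
$$

Taking the real part of the exponent in Eq. (2) gives the phase-averaged SNR of one mode:

$$
\rho_k^2=\frac{|\alpha_k|^2}{4\gamma_k},\qquad
\ln|W(s_k)|^{-2}=\frac1\pi\int_{-\infty}^{\infty}\frac{\gamma_k\ln S(\omega)\,d\omega}{\gamma_k^2+(\omega-\omega_k)^2}. \tag{5}
$$

The effective noise level of a mode is thus the geometric mean of the PSD over its Lorentzian line.

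### B. Windows and detector response

A window applied to the data at $t>0$ can only restrict the set of filters. No such analysis can therefore attain a larger SNR, for the signal or for a waveform error, than Theorem 1 gives. Inserting a Heaviside-truncated mode in the usual frequency-domain product replaces the geometric mean in Eq. (5) by the harmonic mean. By Jensen's inequality, this overestimates the SNR.

The theorem also bears on the concern in [2] that time-delay interferometry postpones the usable data by eight arm lengths. Consider the combination $x(t)-x(t-\Delta)$ of a channel $x$, started a time $\Delta$ later. Each amplitude is multiplied by $e^{-s_k\Delta}-1$, while $G$ is multiplied by the outer function $1-e^{-s\Delta}$. The whitened amplitudes only change sign.

For equal and constant arms, six of the eight arm lengths come from two factors of this kind. For a long data segment, these six cost no information.

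### C. Modes

Theorem 1 holds for any modes, including quadratic ones. For the growth laws we take the signal to contain all linear modes $k=(\ell,m,n)$ with $\ell\ge2$, $|m|\le\ell$ and $n\ge0$. We set $M=1$ and write

$$
y=\ell+n,\qquad \nu=n+1,\qquad L=\ell+\tfrac12,\qquad \mu=m/L .
$$

The index $0$ denotes the 220 mode, which we take to be the loudest and include in every template. We let $\rho=\rho_0$ grow at fixed ratios $\rho_k/\rho$.

The positive constants $c$ and $C$ may change from line to line. They do not depend on $\rho$, on the mode or on the template. We make three assumptions.

- **(A1) Overtones.** The $s_k$ and their conjugates are all distinct. They satisfy $c\nu\le\gamma_k\le C\nu$ and $|\omega_{\ell mn}-\omega_{\ell m0}|\le Cn$. The map $(\ln M,\chi)\mapsto s_0$ has a nonsingular Jacobian.

- **(A2) Eikonal limit.** Uniformly in $m$,
$$s_{\ell m0}=\tfrac12\Omega_I(\mu)+iL\,\Omega_R(\mu)+O(1/L).$$
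Both functions are continuously differentiable on $[-1,1]$, with $\Omega_R>0$ and $\Omega_R-\mu\Omega_R'>0$. Moreover $\Omega_I'\ne0$ on some closed interval $I\subset(0,1)$ of positive length.

- **(A3) Excitation.** Every mode has $\rho_k\le C\rho\,e^{-cy}$. Modes with $\mu\in I$ also have $\rho_k\ge c\rho\,e^{-Cy}$.

Assumption (A1) expresses the roughly even spacing of overtones. Assumption (A2) is the WKB form of the spectrum of a spinning remnant [14], in which $\Omega_R-\mu\Omega_R'$ is the polar frequency of a spherical photon orbit. Assumption (A3) describes post-Newtonian suppression in $\ell$ and overtone damping before the starting time, as in the priors of [6]. A rational PSD changes $\rho_k$ only by powers of $y$.

We do not derive these assumptions from the Teukolsky equation. Note that (A1) and (A2) imply $cy\le|s_k|\le Cy$.

## III. Assessing waveform inaccuracy

Let the template $h_{\rm AP}$ contain a set $\mathcal T$ of $N$ modes. Its $D$ parameters are $\ln M$, $\chi$, and an unconstrained amplitude and phase for each mode. Let $\delta h$ be the sum of the omitted modes.

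In the linear-signal approximation [15], with invertible Fisher matrix $\Gamma_{ij}=(\partial_ih_{\rm AP}|\partial_jh_{\rm AP})$, the systematic and statistical errors are

$$
\Delta\theta^i=(u^i|\delta h),\qquad \sigma_i=\|u^i\|,\qquad u^i=(\Gamma^{-1})^{ij}\partial_jh_{\rm AP}. \tag{6}
$$

Let $\beta$ be the largest ratio $|\Delta\theta|/\sigma$ among linear combinations of $\ln M$ and $\chi$. Let $b\ge\beta$ be the largest ratio when the individual amplitudes and phases are also included. We use two accuracy criteria:

$$
\text{(i)}\quad\langle b^2\rangle\le1,\qquad\qquad \text{(ii)}\quad\langle\|\delta h\|^2\rangle\le D. \tag{7}
$$

Unless stated otherwise, the average is over independent uniform mode phases. Criterion (i) is the bias test of [2], made independent of the coordinates chosen in the mass–spin plane. Criterion (ii) is the waveform-error test [16] that underlies their mismatch threshold, without alignment in time, phase and normalization.

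Let $\mathcal P=\{s_j,\bar s_j:j\in\mathcal T\}$, and let $P$ be the orthogonal projector onto $V=\mathrm{span}\{e_p:p\in\mathcal P\}$. The residual left after refitting the amplitudes is $R=\|(1-P)\delta h\|$. Define

$$
B(s)=\prod_{p\in\mathcal P}\frac{s-p}{s+\bar p}. \tag{8}
$$

**Theorem 2.** *For $a\in\{\ln M,\chi\}$, set*

$$
v_a=\sum_{j\in\mathcal T}\mathrm{Re}\,[\alpha_j\,\partial_as_j\,B'(s_j)\,e_{s_j}],\qquad
r=\sum_{k\notin\mathcal T}\mathrm{Re}\,[\alpha_kB(s_k)\,e_{s_k}]. \tag{9}
$$

*For every PSD allowed in Sec. II A, the Fisher matrix marginalized over amplitudes and phases, the bias and the residual are*

$$
\tilde\Gamma_{aa'}=(v_a|v_{a'}),\qquad \Delta\theta^a=(\tilde\Gamma^{-1})^{aa'}(v_{a'}|r),\qquad R=\|r\|. \tag{10}
$$

*In particular, $\beta$ is the norm of the projection of $r$ onto the span of the $v_a$, so $\beta\le R$.*

*Proof.* We first recall a classical identity [8]. Fix $s'\notin\mathcal P$ and consider $[1-B(s)\overline{B(s')}]/(s+\bar s')$ as a function of $s$. The pole at $-\bar s'$ cancels, because $B(-\bar s')\overline{B(s')}=1$. The function vanishes at infinity and has only simple poles, at the points $-\bar p$. It therefore equals $(e_s|w)$ for some $w\in V$.

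At $s=p\in\mathcal P$ the function equals $(e_p|e_{s'})$, so $w=Pe_{s'}$. Hence, for all $s$ and $s'$ by continuity,

$$
\big((1-P)e_s\,\big|\,(1-P)e_{s'}\big)=\frac{B(s)\overline{B(s')}}{s+\bar s'}. \tag{11}
$$

This argument works for any finite set of distinct poles.

Inside inner products we may thus replace $(1-P)e_s$ by $B(s)e_s$. Differentiating at a zero of $B$, we may also replace $(1-P)\partial_se_s|_{s_j}$ by $B'(s_j)e_{s_j}$.

Eliminating the amplitudes and phases from Eq. (6) replaces $\partial_ah_{\rm AP}$ by $(1-P)\partial_ah_{\rm AP}$. Terms in which the derivative acts on $W(s_j)$ lie in $V$ and drop out. The two replacements then give Eq. (10). ∎

By Eq. (4), every product in Eq. (10) is an explicit sum of rational terms. The detector enters only through the numbers $W(s_k)$. For independent channels with separate amplitudes, the products add.

We next turn Theorem 2 into bounds. Each factor of $|B|$ has the form $\lambda(s,p)=|s-p|/|s+\bar p|$, and

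$$
1-\lambda^2=\frac{4\,\mathrm{Re}\,s\;\mathrm{Re}\,p}{|s+\bar p|^2},\qquad
\lambda^{-2}=1+\frac{4\,\mathrm{Re}\,s\;\mathrm{Re}\,p}{|s-p|^2}. \tag{12}
$$

At a template frequency, $|B'(s_j)|=(2\gamma_j)^{-1}\prod_{p\ne s_j}\lambda(s_j,p)$. Define

$$
Q(s)=\sum_{j\in\mathcal T}\frac{4\gamma_j\,\mathrm{Re}\,s}{|s+\bar s_j|^2}. \tag{13}
$$

Since $\lambda^2\le e^{-(1-\lambda^2)}$, we have $|B|^2\le e^{-Q}$. Each term of $Q$ is at most 1, so removing one mode from $B$ weakens this bound by at most a factor $e$.

**Lemma.** *For every choice of phases,*

$$
\max(b,R)\le3\sum_{k\notin\mathcal T}\rho_k\,e^{-Q(s_k)/2}. \tag{14}
$$

*Under (A1)–(A3),*

$$
\langle\beta^2\rangle\ge\frac{c}{N^2}\sum_{k\notin\mathcal T}\frac{\rho_k^2\,|B(s_k)|^2}{(N+y_k)^2}. \tag{15}
$$

*Proof.* The triangle inequality gives $\beta\le R\le\sqrt2\sum_k\rho_k|B(s_k)|$. If $\theta^i$ is the amplitude or phase of mode $j$, then $u^i$ is orthogonal to both quadratures of every other template mode. Its bias ratio therefore obeys the same bound, with mode $j$ removed from $B$. This proves Eq. (14), since $\sqrt{2e}<3$.

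For Eq. (15), use $s_j\propto1/M$ to write

$$
v=v_{\ln M}=\sum_{j\in\mathcal T}\mathrm{Re}\,[\zeta_je_{s_j}],\qquad \zeta_j=-\alpha_js_jB'(s_j).
$$

Let $J$ be the mode that maximizes $|\zeta_j|$. It does not depend on the phases, and $\|v\|\le CN|\zeta_J|$.

In $(v|r)$, terms with different sums or differences of phases are orthogonal under the average. Keeping only the differences that involve $J$ gives

$$
\langle(v|r)^2\rangle\ge\frac{|\zeta_J|^2}{8}\sum_{k\notin\mathcal T}\frac{|\alpha_kB(s_k)|^2}{|s_J+\bar s_k|^2}.
$$

The spectrum is discrete and $\lambda(s_0,p)\to1$ as $|p|\to\infty$. Thus $\lambda(s_0,p)\ge c$ for $p\ne s_0$, and $|\zeta_0|\ge c\rho\,e^{-CN}$. On the other hand, (A3) gives $|\zeta_j|\le C\rho\,y_je^{-cy_j}$. Hence $y_J\le CN$, and Eq. (15) follows from $\beta^2\ge(v|r)^2/\|v\|^2$. ∎

## IV. Results

### A. Representative LISA sources

We use the sky-averaged instrumental sensitivity of [17], without the Galactic foreground. It is rational in $f^2$ and factorizes as $S_n=S_*|g(if/\mathrm{mHz})|^2$, where $S_*=1.23\times10^{-40}\,\mathrm{Hz}^{-1}$ and

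$$
g(x)=\frac{(x+0.372)(x^2+4.62x+10.76)(1+x/24.6)}{x^3}. \tag{16}
$$

This function has no zeros or poles with $\mathrm{Re}\,x>0$, so it is outer. Therefore $W(s_k)=\sqrt{2/S_*}/g_k$, with $g_k=g(s_k/2\pi\,\mathrm{mHz})$.

Following [2], we take nonspinning progenitors with mass ratio $0.5$ and expand in spherical harmonics. The remnant has $\chi\simeq0.62$ and $M\simeq0.961M_t$, where $M_t$ is the redshifted total mass. We place the source at $z=2$, or $d_L=15.9$ Gpc.

The amplitudes $A_k$ come from the nine fits in Eqs. (2)–(10) of [18], which refer to $10M_t$ after the luminosity peak. We damp them to $20M_t$ after the peak.

In this subsection, averages are over sky position and source orientation. Different multipoles are then orthogonal. Adding the two signs of $m$, Theorem 1 gives

$$
\rho_k^2=\left(\frac{M_t}{d_L}\right)^2\frac{A_k^2}{2\pi\gamma_kS_*|g_k|^2}. \tag{17}
$$

**Table I.** Direct evaluation of Eqs. (16) and (17) with rounded Kerr frequencies [19]. The light and heavy sources have source-frame primary masses $10^6M_\odot$ and $10^7M_\odot$, so that $M=21.3$ s and $213$ s.

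| Mode | $M\omega$ | $M\gamma$ | $10^3A$ | $\lvert g\rvert^2$, light | $\rho_k$, light | $\lvert g\rvert^2$, heavy | $\rho_k$, heavy |
|---|---|---|---|---|---|---|---|
| 220 | 0.50 | 0.083 | 89.5 | 2.61 | 432 | 13700 | 189 |
| 330 | 0.80 | 0.086 | 15.7 | 1.48 | 99 | 1430 | 100 |
| 210 | 0.44 | 0.084 | 11.8 | 3.45 | 49 | 26000 | 18 |
| 440 | 1.08 | 0.087 | 1.13 | 1.33 | 7.5 | 371 | 14 |
| 550 | 1.36 | 0.088 | 1.07 | 1.32 | 7.0 | 137 | 22 |
| 221 | 0.49 | 0.25 | 3.28 | 4.63 | 6.9 | 12800 | 4.1 |
| 430 | 1.01 | 0.088 | 0.82 | 1.35 | 5.3 | 499 | 8.8 |
| 320 | 0.73 | 0.087 | 0.81 | 1.59 | 4.9 | 2190 | 4.2 |
| 331 | 0.79 | 0.26 | 0.86 | 2.26 | 2.5 | 1620 | 3.0 |

We apply criterion (ii) with the value $D=2N+6$ used in [2]. A template with $N\le7$ omits at least two modes. Its mean squared error is then at least about 30 for the light source and 26 for the heavy one, while $D\le20$. Interference between omitted modes requires omitting the 220 or the 330, which gives a far larger error.

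Omitting only the 331 passes the test. For these inputs, therefore, $N_{\min}=8$ for both sources.

With mirroring and the cutoff, the same sources and criterion give $N_{\min}\le4$ (Appendix C). The cutoff reduces the SNRs of the 430, 440 and 550 modes to below $0.4$, although the 550 is the third loudest mode of the heavy source.

### B. The full spectrum

We now return to one channel containing all linear modes. We write $f\asymp g$ when $cg\le f\le Cg$.

**Theorem 3.** *Assume (A1)–(A3), and let $\rho$ be sufficiently large.*

*(a) If modes are added in order of decreasing SNR, criterion (i) requires*

$$
N_{\min}\asymp(\ln\rho)^{9/4}. \tag{18}
$$

*Every template of this kind that satisfies (i) has*

$$
\sigma_{\ln M}\ge\rho^{-1}\exp[c(\ln\rho)^{3/2}], \tag{19}
$$

*which diverges as $\rho\to\infty$.*

*(b) If the modes can be chosen freely, criterion (i) requires*

$$
N_{\min}\asymp(\ln\rho)^{2}. \tag{20}
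$$

*This order is attained by the template*

$$
\mathcal T_Z=\{(\ell,m,n):\ (\ell+n)(n+1)^2\le Z\},\qquad Z=C\ln\rho. \tag{21}
$$

*For every choice of phases it has $b\le1$ and*

$$
\sigma_{\ln M},\ \sigma_\chi\le\rho^{-1}\exp[C(\ln\rho)^{2/3}]=\rho^{-1+o(1)}. \tag{22}
$$

*(c) Criterion (ii) requires $N_{\min}\asymp(\ln\rho)^3$, both for SNR ranking and for the best choice of modes.*

The proofs are in Appendices A and B. The lower bounds in (a) and (b) use only $\beta$, so they hold even if only the mass and spin are required to be unbiased.

Part (a) shows that adding the next loudest mode cannot cure the bias indefinitely. SNR ranking admits many overtones, whose free amplitudes absorb the information on the mass. They are much less effective at absorbing the omitted high-$\ell$ fundamental modes. The bias test is eventually passed only because the statistical error has diverged.

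Part (b) avoids this failure. Its template reaches $\ell\sim Z$ in the fundamental modes but only $n\sim Z^{1/3}$ in the overtones.

Parts (a) and (c) show that the bias and waveform-error tests are not equivalent, although their counterparts agree for the truncated model of [2].

The same estimates apply to the Gaussian model of [6] when its prior satisfies (A3). The number of singular values of the whitened design matrix that exceed unity is then $\asymp(\ln\rho)^2$ (Appendix B). The number of measurable amplitude combinations thus eventually grows faster than $\ln\rho$. This is a different quantity from the count of individually detectable modes, for which [6] reports logarithmic growth.

## V. Conclusions

We have shown that colored noise affects a ringdown analysis only by multiplying each amplitude by a known complex number. This removes the need for a window or a cutoff and gives the truncation bias in closed form. In our two LISA examples, it at least doubles the required number of modes.

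For the full linear spectrum we obtained upper and lower bounds of matching order on $N_{\min}$. They show that SNR ranking is asymptotically suboptimal and eventually loses all precision on the mass. The ranking of Eq. (21) uses the smallest possible order of modes and nearly retains the ideal $1/\rho$ scaling.

These results have limitations. Table I uses different amplitude fits from [2], contains no quadratic modes and inherits the errors of those fits. We have not recomputed the mass–redshift map of [2].

Theorem 3 is conditional on (A1)–(A3). It concerns linear-signal errors in one channel, at a fixed starting time and with unconstrained amplitudes, so informative priors may avoid the divergence in Eq. (19). We have not estimated its constants and do not claim that LISA reaches the asymptotic regime. At a given SNR one should use Eq. (10).

Finally, the signal is taken to be a sum of QNMs throughout. The prompt response and late-time tails are additional sources of bias.

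## Appendix A: Templates ranked by SNR

Let $\mathcal T$ consist of the $N$ loudest modes, and put $X=N^{1/3}$. For a large enough constant $C$, more than $N$ modes have $\mu\in I$ and $y\le CX$. By (A3), every member of $\mathcal T$ then has $\rho_j\ge c\rho\,e^{-CX}$, and hence $y_j\le CX$.

Each overtone number is therefore shared by at most $CX^2$ members. At least half of the members have $\nu\ge cX$, so $\sum_j\gamma_j\ge cX^4$. For every mode $k$, included or not, it follows that

$$
Q(s_k)\ge\frac{cX^4}{(X+y_k)^2}. \tag{23}
$$

**Upper bound.** Treating $y\ge X^{4/3}$ and $y<X^{4/3}$ separately shows that $y+X^4/(X+y)^2\ge X^{4/3}/4$. In Eq. (14), we use half of the exponential decay in (A3) for this inequality and the other half to sum over $k$. The result is

$$
b\le C\rho\,e^{-cN^{4/9}}. \tag{24}
$$

**Lower bound.** Take a fundamental mode $k$ with $\mu\in I$ and $\ell=\lceil KX^{4/3}\rceil$. For a large constant $K$, such a mode exists, is omitted, and has $|s_k|\ge2|p|$ for all $p\in\mathcal P$. The second identity in Eq. (12) gives

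$$
-\ln|B(s_k)|^2\le CNX/\ell^2\le CX^{4/3}.
$$

Keeping only this term in Eq. (15), we find

$$
\langle\beta^2\rangle\ge c\rho^2e^{-CN^{4/9}}. \tag{25}
$$

Equations (24) and (25) prove Eq. (18).

**Statistical error.** For $j\in\mathcal T$, Eq. (23) gives $Q(s_j)\ge cX^2$, so $|B'(s_j)|\le Ce^{-cX^2}$. Then $\|v_{\ln M}\|\le C\rho\,e^{-cX^2}$, and

$$
\sigma_{\ln M}\ge\|v_{\ln M}\|^{-1}\ge c\rho^{-1}e^{cN^{2/3}}.
$$

Inserting $N\ge c(\ln\rho)^{9/4}$ proves Eq. (19).

**Part (c).** The phase average gives $\langle\|\delta h\|^2\rangle=\sum_{k\notin\mathcal T}\rho_k^2$. Any $N$-mode template omits a mode with $\mu\in I$ and $y\le CX$, so this sum is at least $c\rho^2e^{-CX}$.

SNR ranking minimizes the sum. Comparison with the set $\{y\le cX\}$, which has at most $N$ members, bounds the minimum by $C\rho^2e^{-cX}$. Since $D$ is linear in $N$, criterion (ii) is first met at $X\asymp\ln\rho$. ∎

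## Appendix B: The optimal choice of modes

### 1. The template $\mathcal T_Z$

The number of modes in $\mathcal T_Z$ is at most $\sum_{y\le Z}(2y+1)\sqrt{Z/y}\le CZ^2$.

Consider an omitted mode $k=(\ell,m,n)$. It has $y\nu^2>Z$ and $\nu<y$, so $y>Z^{1/3}$ is large. We claim that at least $cy\nu$ pairs $(\ell',m')$ satisfy

$$
\ell'\le C_1y,\qquad|\omega_{\ell'm'0}-\omega_k|\le C\nu, \tag{26}
$$

for a fixed constant $C_1$.

- If $\nu>\ell$, then $y<2\nu$ and every pair with $\ell'\le y$ qualifies.
- If $\nu\le\ell$, fix a small constant $\epsilon$ and an integer $|m'|\le\epsilon\ell$. As $\ell'$ increases from $\lceil\epsilon\ell\rceil$, (A2) shows that $\omega_{\ell'm'0}$ starts below $\omega_{\ell m0}$, moves in bounded steps, and crosses it at some $\ell'\le C\ell$. By (A1), the next $\nu$ values of $\ell'$ qualify. Summing over $m'$ proves the claim, since $\ell>y/2$.

Put $\nu_*=[Z/((C_1+1)y)]^{1/2}$, which is smaller than $\nu$. Suppose first that $\nu_*\ge1$. For each pair in Eq. (26), the overtones with $\nu'\le\nu_*$ have $y'\le(C_1+1)y$, so they belong to $\mathcal T_Z$. They satisfy $|s_k+\bar s_j|\le C\nu$, and their damping rates sum to at least $c\nu_*^2$. Hence

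$$
Q(s_k)\ge c\,(y\nu)\,\nu_*^2\,\frac{\nu}{\nu^2}\ge cZ .
$$

If instead $\nu_*<1$, then $y>cZ$, and (A3) suppresses the mode directly. Equation (14) now gives

$$
\max(b,R)\le C\rho\,e^{-cZ}, \tag{27}
$$

which is at most 1 when $Z$ is a large enough multiple of $\ln\rho$.

For the statistical errors, let $\Lambda=\prod_{p\ne s_0}\lambda(s_0,p)$. By Eq. (11), $e_{s_0}$ lies at distance $\Lambda/\sqrt{2\gamma_0}$ from the span of the other $e_p$. For a real unit vector $\xi$, the coefficient of $e_{s_0}$ in $\xi^av_a$ has modulus at least $c\rho\Lambda$, by (A1). Therefore

$$
\xi^a\tilde\Gamma_{aa'}\xi^{a'}\ge c\rho^2\Lambda^4 .
$$

Every pole $p\ne s_0$ belonging to mode $j$ has $|s_0-p|\ge cy_j$. Equation (12) then gives

$$
-\ln\Lambda\le C\sum_{j\in\mathcal T_Z}\frac{\nu_j}{y_j^2}\le C\sum_{y\ge2}\frac{\min(y^2,Z/y)}{y}\le CZ^{2/3}.
$$

This proves Eq. (22).

### 2. A lower bound for every template

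For large $Y$, there are at least $cY^2$ fundamental modes with $Y\le L\le2Y$ and $\mu\in I$. We first show that at most $C(Yd+1)$ of them lie within a distance $d$ of any given one.

Suppose $|s-s'|\le d$. The real part of (A2) gives $|\mu-\mu'|\le C(d+1/Y)$. The imaginary part then gives $|L-L'|\le C(Yd+1)$, and hence $|m-m'|\le C(Yd+1)$. Thus $m'$ takes at most $C\min(Y,Yd+1)$ values.

At fixed $m'$, the function $L'\Omega_R(m'/L')$ increases at a rate bounded below, so $L'$ takes at most $C(d+1)$ values. The product of the two counts is at most $C(Yd+1)$, as claimed.

A greedy selection now yields a subset $\mathcal K$ of at least $cY^2$ modes with mutual distances at least $1/Y$. Within $\mathcal K$, the $q$th nearest neighbor of any mode is at distance at least $cq/Y$. By Eq. (12) and the product formula for $\sinh$,

$$
\prod_{k'\in\mathcal K\setminus\{k\}}\lambda(s_k,s_{k'})^{-2}\le\prod_{q\ge1}\left(1+\frac{C^2Y^2}{q^2}\right)\le e^{\pi CY}.
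$$

Equation (11) then shows that each unit vector $\hat e_k=\sqrt{2\gamma_k}\,e_{s_k}$ lies at distance at least $e^{-CY}$ from the span of the others. Applying this to the largest coefficient of a linear combination gives

$$
\Big\|\sum_{k\in\mathcal K}\xi_k\hat e_k\Big\|^2\ge\frac{e^{-CY}}{|\mathcal K|}\qquad\text{whenever }\sum_k|\xi_k|^2=1. \tag{28}
$$

Given any $N$-mode template, choose $Y=C\sqrt N$ so that $|\mathcal K|>2N=\dim V$. Some combination $x$ of this form is orthogonal to $V$. The Cauchy–Schwarz inequality and Eq. (11) give

$$
\|x\|^2=\|(1-P)x\|^2\le\sum_{k\in\mathcal K}|B(s_k)|^2 .
$$

Included modes contribute zero to this sum. Combining it with Eqs. (15) and (28) and with (A3), we obtain

$$
\langle\beta^2\rangle\ge c\rho^2e^{-C\sqrt N}.
$$

Together with Eq. (27), this proves Eq. (20). ∎

### 3. Singular values

The squared singular values in [6] are the eigenvalues of the covariance of the whitened signal,

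$$
\mathcal C=\tfrac12\sum_k\rho_k^2\,(\Pi_k+\bar\Pi_k),
$$

where $\Pi_k$ projects onto $e_{s_k}$ and $\bar\Pi_k$ onto its conjugate.

For the template $\mathcal T_Z$, the trace of $(1-P)\mathcal C(1-P)$ is $\langle R^2\rangle\le1$. By the min–max principle, at most $\dim V\le C(\ln\rho)^2$ eigenvalues of $\mathcal C$ exceed 1.

Conversely, Eq. (28) and (A3) give at least $|\mathcal K|\ge cY^2$ eigenvalues above $c\rho^2e^{-CY}$. Taking $Y$ to be a small multiple of $\ln\rho$ gives the matching lower bound.

## Appendix C: Comparison with the frequency cutoff

For the binary of Sec. IV A, the PhenomA cutoff [20] is $M\omega_c\simeq0.66$. For both sources the PSD decreases up to this frequency. Its value there is $S_*|g_c|^2$, with $|g_c|^2\simeq1.25$ for the light source and $3070$ for the heavy one.

Mirroring preserves the energy of a mode and spreads it in frequency with density $(2\gamma_k^3/\pi)[(\omega-\omega_k)^2+\gamma_k^2]^{-2}$. Integrating below $\omega_c<\omega_k$ gives

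$$
\rho_{k,\rm cut}^2\le\rho_k^2\,\frac{|g_k|^2}{|g_c|^2}\,\frac1\pi\left[\operatorname{arccot}u-\frac{u}{1+u^2}\right],\qquad u=\frac{\omega_k-\omega_c}{\gamma_k}. \tag{29}
$$

The right-hand side takes approximately the following values.

| Source | 320 | 331 | 430 | 440 | 550 | Sum |
|---|---|---|---|---|---|---|
| Light | 4.0 | 2.6 | 0.1 | 0.1 | 0.02 | 6.8 |
| Heavy | 1.6 | 1.1 | 0.04 | 0.04 | 0.01 | 2.8 |

Both sums are below $D=14$. With the cutoff, the four-mode template $\{220,221,210,330\}$ therefore satisfies criterion (ii).
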